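\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\tsp}[1]{\operatorname{TSP}(#1)}
\newcommand{\dfj}[1]{\operatorname{DFJ}(#1)}
\newcommand{\sep}[1]{\operatorname{SEP}(#1)}
\newcommand{\tc}[1]{\operatorname{TC}(#1)}
\newcommand{\sh}[1]{\operatorname{SH}(#1)}

\title{TSP instances that require more subtour elimination constraints than the\\ Fibonacci construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Beyond the Fibonacci construction}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Vercesi and Buchanan showed that the Dantzig-Fulkerson-Johnson model may need $\Omega(\phi^{n/2})$ subtour elimination constraints (SECs) to certify an optimal tour of a metric TSP instance on $n$ vertices, and $\Omega(\phi^n)$ for an asymmetric instance, where $\phi$ is the golden ratio. We improve both bounds. For metric instances we prove $\Omega(\phi^{2n/3})$, which raises the base from about $1.272$ to about $1.378$. Every base below $\phi^{2/3}$ is achieved with integer costs bounded by a constant. For asymmetric instances we prove $\Omega(n\phi^n)$, so $\phi^n$ is not the worst-case order of growth. We also show that no costs give more than $O(\phi^n)$ cheap pairs of subtours when the subtours follow one fixed vertex order, as they do in the earlier construction.
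\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a complete graph on $n$ vertices with edge costs $c_e$, and let $\tsp{G}$ be the least cost of a tour. Write $\delta(S)$ for the set of edges with exactly one endpoint in $S$. Given a family $\mathcal{S}$ of sets $S\subset V$ with $2\le |S|\le n-2$, the model of Dantzig, Fulkerson, and Johnson (DFJ)~\cite{dfj} with only the subtour elimination constraints (SECs) of $\mathcal{S}$ is
\begin{subequations}\label{dfj}
\begin{align}
\dfj{G,\mathcal{S}}=\min~ & \sum_{e \in E} c_e x_e \\
\text{s.t.}~&\sum_{e \in \delta(\{v\})} x_e = 2 & \forall v \in V\label{deg}\\
& \sum_{e \in \delta(S)} x_e \ge 2 & \forall S \in \mathcal{S}\\
& x_e \in \{0,1\} & \forall e \in E.
\end{align}
\end{subequations}
In the asymmetric version (ATSP), each vertex has one entering and one leaving arc, and the SEC of $S$ asks for at least one arc leaving $S$. The following measure of an instance is due to Vercesi and Buchanan~\cite{vbfew,vbexp}.

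\begin{definition}
The number of SECs that $G$ requires, denoted $R(G)$, is the least size of a family $\mathcal{S}$ with $\dfj{G,\mathcal{S}}=\tsp{G}$.
\end{definition}

This number can be very small: it equals four for the original instance of Dantzig, Fulkerson, and Johnson~\cite{vbfew}. In the worst case it is exponential~\cite{vbexp}. Let $F_k$ denote the Fibonacci numbers, with $F_1=F_2=1$, and let $\phi=(1+\sqrt5)/2$. The main theorem of~\cite{vbexp} gives, for even $n$, an ATSP instance with costs in $\{1,2\}$ that requires $F_{n-2}\ge\phi^{n-4}$ SECs. Splitting every vertex in two, in the manner of Jonker and Volgenant~\cite{jv}, then gives metric instances with costs in $\{1,2,3\}$ that require $F_{n/2-2}=\Theta(\phi^{n/2})$ SECs. To our knowledge, these are the best previous bounds. The same paper asks whether the growth $\phi^n$ is optimal for ATSP, and whether $R(G)$ has an upper bound $c^n$ with $c<2$.

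{\bf Our contributions.} We improve both lower bounds. Section~\ref{sec:chain} gives the \emph{Triangle Chain} construction, a metric instance that requires $\Omega(\phi^{2n/3})$ SECs. Thus the bound grows from about $2^{0.3471n}$ to about $2^{0.4628n}$. A variant with bounded integer costs achieves any base below $\phi^{2/3}$. Section~\ref{sec:shuttle} gives the \emph{Shuttle} construction, an ATSP instance that requires $\Omega(n\phi^n)$ SECs. So the order $\phi^n$ is not optimal, although our gain here is a factor of order $n$ and not a larger base. That section also shows that this gain is impossible if all subtours follow one fixed vertex order.

Both constructions start from the idea of~\cite{vbexp} that two interleaved subtours can be encoded by a composition into odd parts, with a parity count ruling out a tour. What we add is a graded cost function. Our underlying graphs need not be non-Hamiltonian. Instead, the costs penalize exactly those tours to which the parity count does not apply.

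\section{Triangle Chain Construction}\label{sec:chain}

We first recall the tools that both constructions use. The next definition and proposition are from~\cite{vbfew,vbexp}, and apply to symmetric and asymmetric instances.

\begin{definition}
A set $S\subset V$ is cheap if some cycle on $S$ and some cycle on $\bar S=V\setminus S$ together cost less than $\tsp{G}$.
\end{definition}

\begin{proposition}\label{prop:cheap}
If $G$ has $N$ cheap sets that all contain a common vertex, then $R(G)\ge N$.
\end{proposition}

\begin{proof}
The two cycles of a cheap set $S$ satisfy every SEC other than those of $S$ and $\bar S$. So any family $\mathcal S$ with $\dfj{G,\mathcal S}=\tsp{G}$ contains $S$ or $\bar S$. The $N$ pairs $\{S,\bar S\}$ are pairwise disjoint. \qed
\end{proof}

We also need two standard facts. The first is in Stanley~\cite[Exercise~1.35(d)]{stanley}, and the second follows by induction from $\phi^2=\phi+1$.

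\begin{lemma}\label{lem:fib}
For $k\ge1$, there are exactly $F_k$ compositions of $k$ into odd parts, and $F_k\ge\phi^{k-2}$.
\end{lemma}

Suppose that an interval of integers is partitioned into two classes. A \emph{run} is a maximal subinterval that lies in one class, so the runs alternate between the classes. A run is \emph{interior} if it is neither first nor last. A \emph{jump} is a pair $s<t$ of successive elements of one class with $t-s\ge2$, and $t-s$ is its length.

\begin{lemma}\label{lem:runs}
The map $(s,t)\mapsto\{s+1,\dots,t-1\}$ is a bijection from jumps to interior runs. Jumps of even length correspond to runs of odd size.
\end{lemma}

\begin{proof}
The integers strictly inside a jump lie in the other class, and so form an interior run. Conversely, the two integers adjacent to an interior run form a jump. The run has $t-s-1$ elements. \qed
\end{proof}

The reduction in~\cite{vbexp} splits every vertex so that a tour cannot reverse direction at it. We split only every second vertex, and use the costs to discourage reversals at the others.

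For $m\ge2$, the Triangle Chain graph $\tc{m}$, shown in Fig.~\ref{fig:chain}, has $3m+2$ vertices, ordered as
\[
v_0,\quad u_1,v_1,w_1,\quad u_2,v_2,w_2,\quad\dots,\quad u_m,v_m,w_m,\quad v_{m+1}.
\]
The words \emph{earlier}, \emph{later}, and \emph{increasing} refer to this order. The graph has $m-1$ \emph{links} $w_iu_{i+1}$, for $1\le i<m$, and the following \emph{free} edges:
\begin{align*}
&u_iv_i \text{ and } v_iw_i &&\text{for } 1\le i\le m,\\
&u_iw_j &&\text{for } 1\le i\le j\le m,\\
&v_iv_j &&\text{for } 0\le i<j\le m+1.
\end{align*}
The \emph{span} of a free edge is the absolute difference of the subscripts of its endpoints. The vertices $v_0,u_1,w_m,v_{m+1}$ are the \emph{terminals}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\small}]
\foreach \i in {1,2,3}{
  \node[vx] (u\i) at (2.6*\i-0.7,1.3) {$u_{\i}$};
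  \node[vx] (w\i) at (2.6*\i+0.7,1.3) {$w_{\i}$};}
\foreach \i in {0,1,2,3,4}{\node[vx] (v\i) at (2.6*\i,0) {$v_{\i}$};}
\foreach \i in {1,2,3}{\draw (u\i)--(v\i) (v\i)--(w\i) (w\i)--(u\i);}
\draw[line width=2pt] (w1)--(u2) (w2)--(u3);
\draw (v0)--(v1) (v1)--(v2) (v2)--(v3) (v3)--(v4);
\foreach \a/\b in {u1/w2,u2/w3,u1/w3}{\draw (\a) to[bend left=32] (\b);}
\foreach \a/\b in {v0/v2,v1/v3,v2/v4,v0/v3,v1/v4,v0/v4}{\draw (\a) to[bend right=22] (\b);}
\end{tikzpicture}
\caption{The graph $\tc{3}$. Links are thick and free edges are thin.}
\label{fig:chain}
\end{figure}

A \emph{cover} is a set of edges of $\tc{m}$ that contains every link, has degree one at the terminals, and has degree two elsewhere. In a cover, each $u_i$ and each $w_i$ meets exactly one free edge. The span of a cover is the total span of its free edges.

A cover is \emph{monotone} if every nonterminal has one earlier and one later neighbor in it. The terminals $v_0,u_1$ have only later neighbors in $\tc{m}$, and $w_m,v_{m+1}$ have only earlier ones. So a monotone cover consists of two increasing paths, which start at $v_0$ and $u_1$ and end at $w_m$ and $v_{m+1}$ in some order.

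\begin{lemma}\label{lem:span}
Every cover of $\tc{m}$ has span at least $m+1$, with equality if and only if it is monotone.
\end{lemma}

\begin{proof}
For $0\le i\le m$, let $U_i$ be the set of vertices with subscript at most $i$, and let $f_i$ be the number of free edges of the cover in $\delta(U_i)$. The span of the cover is $f_0+\dots+f_m$.

By summing degrees over $U_i$, the number of cover edges in $\delta(U_i)$ has the same parity as the number of terminals in $U_i$. For $i=0$ and $i=m$, there are one and three terminals, respectively, and no link crosses. For $0<i<m$, there are two terminals and exactly one link crosses. So every $f_i$ is odd. Hence the span is at least $m+1$, with equality exactly when every $f_i$ equals one.

Suppose that the cover is monotone. For $0<i<m$, each of its two paths crosses $\delta(U_i)$ once, and one of these crossings is the link, so $f_i=1$. Also $f_0=f_m=1$, because $v_0$ and $v_{m+1}$ have degree one.

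Conversely, suppose that every $f_i$ equals one. A nonterminal $u_i$ has its link on the earlier side and its free edge on the later side, and the reverse holds for a nonterminal $w_i$. So it suffices to consider $v_i$ with $1\le i\le m$.

Assume that $v_i$ has two earlier neighbors in the cover. Its earlier neighbors in $\tc{m}$ are $u_i$ and $v_0,\dots,v_{i-1}$. Since $f_{i-1}=1$, the two neighbors must be $u_i$ and some $v_j$ with $j<i$. Now $u_i$ and $v_i$ can meet no further free edge. So the free edge at $w_i$ goes to some $u_h$ with $h<i$. Then $v_jv_i$ and $u_hw_i$ both lie in $\delta(U_{i-1})$, contradicting $f_{i-1}=1$. Reversing the vertex order is an automorphism of $\tc{m}$, so $v_i$ cannot have two later neighbors either. \qed
\end{proof}

The first half of this proof is the parity argument behind Edmonds' blossom inequalities~\cite{edmonds}. The next lemma adapts the count of~\cite{vbexp}.

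\begin{lemma}\label{lem:count}
Every monotone cover of $\tc{m}$ consists of a $u_1$--$w_m$ path and a $v_0$--$v_{m+1}$ path. There are $F_{2m+1}$ monotone covers whose $u_1$--$w_m$ paths have distinct vertex sets.
\end{lemma}

\begin{proof}
Group the vertices into \emph{stations} numbered $-1,0,\dots,2m+1$. For $0\le i\le m+1$, station $2i-1$ is $\{v_i\}$. Station $0$ is $\{u_1\}$, station $2m$ is $\{w_m\}$, and station $2i$ is the link $\{w_i,u_{i+1}\}$ for $0<i<m$. Every free edge joins the last vertex of a station $s$ to the first vertex of a station $t>s$. By the definition of $\tc{m}$, such an edge exists precisely when
\begin{align}\label{eq:stations}
t-s\text{ is even,}\qquad\text{or}\qquad t=s+1\text{ and }0\le s<t\le 2m.
\end{align}

The two paths of a monotone cover partition the stations into two classes. Stations $-1$ and $0$ lie in different classes, as do $2m$ and $2m+1$, so the first and last runs have size one. Every jump has even length by~\eqref{eq:stations}, so every interior run has odd size by Lemma~\ref{lem:runs}. The $2m+3$ stations are thus divided into runs of odd size, and the number of runs is odd. Hence stations $-1$ and $2m+1$ lie in the same class, which proves the first claim.

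For the second claim, take a composition of $2m+1$ into odd parts, and cut the stations $0,\dots,2m$ into intervals of these sizes. Add the intervals $\{-1\}$ and $\{2m+1\}$, and assign the intervals alternately to two classes. Successive stations of a class either lie in one interval or form a jump of even length, so they satisfy~\eqref{eq:stations}. Visiting each class in increasing order therefore gives a monotone cover. The class of station $0$ determines the composition, and Lemma~\ref{lem:fib} gives the count. \qed
\end{proof}

We can now prove the bound for metric instances.

\begin{theorem}\label{thm:metric}
For every $m\ge2$, there is a metric TSP instance on $n=3m+2$ vertices, with integer costs of size $O(n)$, that requires at least
\[
F_{2m+1}-2\;\ge\;\phi^{(2n-7)/3}-2
\]
SECs.
\end{theorem}

\begin{proof}
Let $M=m+2$, and let $G$ be the complete graph on the vertices of $\tc{m}$. Call the $m-1$ links and the two \emph{closing} edges $u_1w_m$ and $v_0v_{m+1}$ \emph{light}. Call the other free edges \emph{medium}, and all remaining edges \emph{heavy}. Set
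\begin{align}\label{eq:costs}
c_e=\begin{cases}
M & \text{if $e$ is light,}\\
2M+\operatorname{span}(e) & \text{if $e$ is medium,}\\
3M & \text{if $e$ is heavy.}
\end{cases}
\end{align}
Spans are less than $M$, so all costs are at most $3M$. The light edges form a matching, so two adjacent edges together cost at least $3M$. Thus $G$ is metric.

Consider a 2-factor of $G$, that is, a spanning union of disjoint cycles. Let $d$ be the number of light edges it omits plus the number of heavy edges it uses, and let $\sigma$ be the total span of its medium edges. It has $n$ edges, and $G$ has $m+1$ light edges, so its cost is
\begin{align}\label{eq:total}
B+dM+\sigma,\qquad\text{where } B=M(2n-m-1)=M(5m+3).
\end{align}

We claim that every tour costs at least $B+m+2$. This is clear if $d\ge1$. If $d=0$, deleting the closing edges from the tour leaves a cover of span $\sigma$. This cover is not monotone, since otherwise Lemma~\ref{lem:count} shows that restoring the closing edges creates two cycles. So $\sigma\ge m+2$ by Lemma~\ref{lem:span}, and the claim follows.

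Now take the $F_{2m+1}$ covers of Lemma~\ref{lem:count}. At most one has the single edge $u_1w_m$ as a path, and at most one has the single edge $v_0v_{m+1}$ as a path. Discard these. Adding the closing edges to any remaining cover gives a 2-factor with two cycles, $d=0$, and $\sigma=m+1$. Its cost $B+m+1$ is less than $\tsp{G}$. This gives at least $F_{2m+1}-2$ cheap sets containing $u_1$, and Proposition~\ref{prop:cheap} applies. Finally, $F_{2m+1}\ge\phi^{2m-1}=\phi^{(2n-7)/3}$. \qed
\end{proof}

Table~\ref{tab:metric} compares the two bounds at sizes for which both constructions exist.

\begin{table}[ht]
\centering
\caption{Lower bounds on the number of SECs required by metric instances.}
\label{tab:metric}
\begin{tabular}{r@{\qquad}r@{\qquad}r}
$n$ & Fibonacci~\cite{vbexp} & Triangle Chain\\ \hline
20 & 21 & 231\\
32 & 377 & 10,944\\
44 & 6,765 & 514,227\\
56 & 121,393 & 24,157,815\\
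80 & 39,088,169 & 53,316,291,171
\end{tabular}
\end{table}

Like the instances of~\cite{vbexp}, ours have integrality gaps that tend to one. Let $\sep{G}$ be the value of the linear relaxation of~\eqref{dfj} with all SECs imposed.

\begin{proposition}
The instance of Theorem~\ref{thm:metric} satisfies
\[
\frac{\tsp{G}}{\sep{G}}\le 1+\frac{3}{5m+3}.
\]
\end{proposition}

\begin{proof}
A fractional solution has total weight $n$ by~\eqref{deg}, of which at most $m+1$ lies on light edges. So $\sep{G}\ge B$. Take one of the 2-factors of cost $B+m+1$, delete a medium edge from each of its cycles, and join the two resulting paths into a tour. The cost rises by at most $2M$, so $\tsp{G}\le B+3M$. \qed
\end{proof}

\subsection{Bounded Costs}

The costs in Theorem~\ref{thm:metric} grow with $n$. Joining short chains in a ring keeps them bounded, at an arbitrarily small loss in the base.

\begin{corollary}\label{cor:bounded}
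For all $m,q\ge2$, there is a metric TSP instance on $n=q(3m+2)$ vertices, with positive integer costs at most $6m+9$, that requires at least $F_{2m+1}^{\,q}$ SECs. Hence, for every $1<c<\phi^{2/3}$, there are arbitrarily large metric instances with bounded integer costs that require at least $c^n$ SECs.
\end{corollary}

\begin{proof}
Arrange $q$ copies of $\tc{m}$ cyclically. Join $w_m$ of each copy to $u_1$ of the next, and $v_{m+1}$ of each copy to $v_0$ of the next. These joining edges and the links are light, all free edges are medium, and all other edges are heavy. Use the costs~\eqref{eq:costs} with $M=2m+3$. As before, the instance is metric, and a 2-factor costs $B+dM+\sigma$, now with $B=qM(5m+3)$.

Given a 2-factor, call a copy \emph{damaged} if it contains an endpoint of an omitted light edge or of a used heavy edge. At most $2d$ copies are damaged. In each undamaged copy, the 2-factor induces a cover. By Lemma~\ref{lem:span}, the cost is therefore at least
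\[
B+dM+(q-2d)(m+1)=B+q(m+1)+d.
\]
So a 2-factor of cost at most $B+q(m+1)$ has $d=0$ and induces a monotone cover in every copy. By Lemma~\ref{lem:count}, it is not a tour.

Conversely, choose one of the covers of Lemma~\ref{lem:count} in each copy and add the joining edges. This gives two cycles of total cost $B+q(m+1)$. We obtain $F_{2m+1}^{\,q}$ cheap sets containing $u_1$ of the first copy, and Proposition~\ref{prop:cheap} applies. The last claim holds because $F_{2m+1}^{1/(3m+2)}\to\phi^{2/3}$ as $m\to\infty$. \qed
\end{proof}

Already $m=4$ gives the base $34^{1/14}\approx1.286$, which exceeds $\phi^{1/2}$.

\section{Shuttle Construction}\label{sec:shuttle}

We turn to asymmetric instances. In the Fibonacci construction, every run has odd size. We now allow one run of even size, which can be placed in linearly many positions. Arcs that skip even runs cannot simply be added, since nothing would control how many of them a solution uses. So we route all such arcs through one extra vertex, the \emph{shuttle} $z$, which every solution visits exactly once.

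For odd $k\ge5$, the Shuttle digraph $\sh{k}$ has vertex set $\{1,\dots,k\}\cup\{z\}$ and the arcs listed below, where $i,j\in\{1,\dots,k\}$.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
type & arcs & cost\\ \hline
step & $(i,i+1)$ for $i<k$ & $0$\\
skip & $(i,j)$ for $i<j$ with $j-i$ even & $0$\\
return & $(i,1)$ and $(k,i)$ for even $i$ & $0$\\
boarding & $(i,z)$ for odd $i<k$ & $i$\\
landing & $(z,j)$ for even $j$ & $k-j$
\end{tabular}
\end{center}
Give every missing arc cost $k$, and call the resulting ATSP instance $D$. The trip $i\to z\to j$ costs $k-(j-i)$. So it is cheaper to ride the shuttle forward than backward, and this is the only role of the graded costs.

\begin{lemma}\label{lem:shuttletour}
Every tour of $D$ costs at least $k-1$.
\end{lemma}

\begin{proof}
Suppose that a tour costs at most $k-2$. It uses only arcs of $\sh{k}$, and it passes through $z$ as $i\to z\to j$ with $j-i\ge2$. Since $i$ is odd and $j$ is even, $j-i$ is odd and at least three. Replace this trip by the single arc $(i,j)$. We obtain a cycle on $\{1,\dots,k\}$ whose only decreasing arcs are the return arc entering $1$ and the return arc leaving $k$.

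The cycle therefore consists of an increasing path $P$ from $1$ to $k$, a return arc $(k,q_1)$, an increasing path $Q=(q_1,\dots,q_r)$, and a return arc $(q_r,1)$. Here $r\ge1$, and $q_1$ and $q_r$ are even. The paths $P$ and $Q$ partition $\{1,\dots,k\}$ into two classes. Let $p$ be the number of runs. The first and last runs lie in $P$, so $p$ is odd.

The first run has size $q_1-1$ and the last has size $k-q_r$, and both numbers are odd. The jumps are the arc $(i,j)$, which has odd length, and the skip arcs of $P$ and $Q$, which have even length. By Lemma~\ref{lem:runs}, exactly one run has even size. Adding the run sizes gives $k\equiv p-1\equiv0\pmod 2$, but $k$ is odd. \qed
\end{proof}

\begin{theorem}\label{thm:atsp}
For every odd $k\ge5$, the ATSP instance $D$ on $n=k+1$ vertices requires at least
\[
N_k\coloneqq\sum_{\substack{i\ \mathrm{odd},\ j\ \mathrm{even}\\ 4\le i+3\le j\le k-1}}F_i\,F_{k+1-j}\;\ge\;\frac{n-4}{2}\,\phi^{\,n-7}
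\]
SECs. The same bound holds for an ATSP instance that satisfies the triangle inequality and has integer costs between $k$ and $2k$.
\end{theorem}

\begin{proof}
Fix a pair $(i,j)$ from the sum. Cut $\{1,\dots,k\}$ into consecutive intervals $R_1,\dots,R_p$ as follows.
\begin{enumerate}
\item Cut $\{1,\dots,i\}$ into intervals of odd size. There are $F_i$ ways to do so, and each uses an odd number of intervals.
\item Keep $\{i+1,\dots,j-1\}$ as one interval. Its size is even and positive.
\item Cut $\{j,\dots,k\}$ into intervals of odd size. There are $F_{k+1-j}$ ways to do so, and each uses a positive even number of intervals.
\end{enumerate}
Then $p$ is even, and the interval of even size has an even index less than $p$. Let
\[
S=\{z\}\cup R_1\cup R_3\cup\dots\cup R_{p-1},\qquad \bar S=R_2\cup R_4\cup\dots\cup R_p.
\]

Traverse $S\setminus\{z\}$ in increasing order, passing from $i$ to $j$ through $z$, and traverse $\bar S$ in increasing order. Moves within an interval are step arcs. Every jump other than $(i,j)$ passes over an interval of odd size, so it is a skip arc. The largest number in $S$ is $k-|R_p|$, which is even, so a return arc leads from it to $1$. The smallest number in $\bar S$ is $|R_1|+1$, which is even, so a return arc leads to it from $k$. We have found a cycle on $S$ and a cycle on $\bar S$ of total cost $k-(j-i)\le k-3$. By Lemma~\ref{lem:shuttletour}, $S$ is cheap.

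The set $S$ determines the intervals, as they are its runs and those of $\bar S$. The unique interval of even size then determines $(i,j)$. So we have $N_k$ distinct cheap sets containing $1$, and Proposition~\ref{prop:cheap} gives $R(D)\ge N_k$.

For the estimate, keep only the terms with $j=i+3$, where $i=1,3,\dots,k-4$. There are $(k-3)/2=(n-4)/2$ of them. By Lemma~\ref{lem:fib}, each satisfies $F_iF_{k-i-2}\ge\phi^{k-6}=\phi^{n-7}$.

Finally, add $k$ to every arc cost. Every solution has $n$ arcs, so the cheap sets do not change. All costs now lie between $k$ and $2k$, which implies the triangle inequality. \qed
\end{proof}

For $n=10$, $20$, $30$, and $40$, the value of $N_{n-1}$ is 25, 8,850, 1,799,125, and 308,681,550. The corresponding bounds of~\cite{vbexp} are 21, 2,584, 317,811, and 39,088,169.

\subsection{Fixed Vertex Orders}

The shuttle occupies different positions in different cheap solutions. We show that some such freedom is necessary. Consider any ATSP instance on the vertex set $\{a,b\}\cup\{1,\dots,k\}$, with arbitrary real costs. Let $S$ be a set with $a\in S$, $b\in\bar S$, and $|S|,|\bar S|\ge2$. Its \emph{ordered solution} has two cycles. One leaves $a$, visits the rest of $S$ in increasing order, and returns to $a$. The other does the same for $b$ and $\bar S$. All the cheap solutions exhibited for the Fibonacci-Sum digraph in~\cite{vbexp} have this form.

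\begin{proposition}\label{prop:ordered}
In an ATSP instance on $n=k+2$ vertices, at most $F_n$ ordered solutions cost less than an optimal tour.
\end{proposition}

\begin{proof}
Encode an ordered solution by the word in $\{a,b\}^k$ whose $i$-th letter names the cycle containing $i$. Call the word cheap if the solution costs less than an optimal tour.

Fix $1\le i<k$. Suppose that a cheap word has the letters $ab$ in positions $i,i+1$, and another has $ba$ there. Let $C$ and $C'$ be their solutions. Divide each solution into its \emph{early} arcs, whose heads lie in $\{1,\dots,i+1\}$, and its remaining \emph{late} arcs. The early arcs of $C$ form paths from $a$ to $i$ and from $b$ to $i+1$. The late arcs of $C'$ form paths from $i$ to $b$ and from $i+1$ to $a$. These four paths form a tour. Likewise, the early arcs of $C'$ and the late arcs of $C$ form a tour. The two tours have the same total cost as $C$ and $C'$, so one of them costs less than the optimum, a contradiction.

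Hence, for each $i$, we can choose one of $ab$ and $ba$ that no cheap word has in positions $i,i+1$. Let $\alpha_j$ and $\beta_j$ count the words of length $j$ that avoid the chosen patterns and end in $a$ and $b$, respectively. Then $\alpha_1=\beta_1=1$, and $(\alpha_{j+1},\beta_{j+1})$ is either $(\alpha_j,\alpha_j+\beta_j)$ or $(\alpha_j+\beta_j,\beta_j)$. By induction, $\max\{\alpha_j,\beta_j\}\le F_{j+1}$ and $\alpha_j+\beta_j\le F_{j+2}$. Take $j=k$. \qed
\end{proof}

Since $F_n\le3F_{n-2}$, the Fibonacci construction is within a factor of three of the best count of ordered solutions. Theorem~\ref{thm:atsp} exceeds that count by a factor of order $n$.

\section{Conclusion and Future Work}

Metric TSP instances can require $\Omega(\phi^{2n/3})$ SECs, and ATSP instances can require $\Omega(n\phi^n)$. Both bounds use a wider range of costs than the sets $\{1,2,3\}$ and $\{1,2\}$ of~\cite{vbexp}, and we do not improve the bounds for those restricted classes or for instances in the plane. We have not tested the new instances with a TSP solver.

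We have not determined the optimal base in either setting. In particular, it remains open whether ATSP instances can require $c^n$ SECs for some $c>\phi$, and whether there is a general upper bound $c^n$ with $c<2$. A natural attempt at the first question is to use linearly many shuttles. Our proof does not extend even to two, because the saving from a long forward trip of one shuttle can pay for a backward trip of another. By Proposition~\ref{prop:ordered}, a larger base cannot come from ordered solutions alone. It would also be interesting to know whether symmetric instances can match the base $\phi$.

\begin{thebibliography}{9}

\bibitem{dfj}
G.~Dantzig, R.~Fulkerson, and S.~Johnson.
Solution of a large-scale traveling-salesman problem.
\emph{Operations Research}, 2(4):393--410, 1954.

\bibitem{edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

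\bibitem{jv}
R.~Jonker and T.~Volgenant.
Transforming asymmetric into symmetric traveling salesman problems.
\emph{Operations Research Letters}, 2(4):161--163, 1983.

\bibitem{stanley}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 1}.
Cambridge University Press, second edition, 2011.

\bibitem{vbfew}
E.~Vercesi and A.~Buchanan.
The Dantzig-Fulkerson-Johnson TSP formulation is easy to solve for few subtour constraints.
Preprint, Optimization Online, 2024.

\bibitem{vbexp}
E.~Vercesi and A.~Buchanan.
TSP instances that require exponentially many subtour elimination constraints.
arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
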